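\documentclass[a4paper]{elsarticle}
\usepackage{amsmath,amssymb}
\def\la{\langle}
\def\ra{\rangle}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cU}{{\cal U}}

\begin{document}

\title{Finite-size corrections to all orders and Jordan couplings in logarithmic representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the analytic finite-size corrections of a logarithmic conformal theory depend on its indecomposable structure. For perturbations in the tower of the identity, the energies depend only on the character of the representation. This holds to all orders, for any central charge, and for arbitrary degeneracies and Jordan ranks. The off-diagonal entry of a Jordan cell behaves differently. For a large class of staggered modules, we obtain it to all orders as an affine function of the indecomposability parameter $\beta$, and prove for $c<1$ that the slope is non-zero already at first order. In critical dense polymers, we compute this entry exactly at every width. Its dependence on the anisotropy singles out the values $\beta=-1,-18,-2700,\ldots$
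\end{abstract}

\maketitle

\section{Introduction}

The spectrum of a critical transfer matrix on a strip of width $N$ is a standard probe of the underlying conformal theory. The $1/N$ terms give the central charge and the conformal weights, and the next terms come from irrelevant operators \cite{cardy,reinicke}. In the Ising model \cite{ih} and in critical dense polymers \cite{pr}, the levels expand as
\be
E_n=Nf_b+f_s+\sum_{p\ge1}\frac{a_p^{(n)}}{N^{2p-1}},
\label{exp}
\ee
with ratios $a_p^{(n)}/a_p^{(0)}$ independent of the anisotropy.

In a logarithmic theory, $L_0$ has Jordan cells, and the representations carry indecomposability parameters $\beta$ \cite{gk,kr}. Izmailian, Ruelle and Hu \cite{irh} asked whether the corrections detect these data. They worked to first order in the field $L_{-2}^2$, with a non-degenerate rank 2 cell which they assumed to survive the perturbation. They found the same energy shift as in a highest weight representation. Higher orders and more irrelevant fields were left open.

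More is known in the free-fermion realization at $c=-2$. Nigro \cite{nigro} expressed all the coefficients in (\ref{exp}) through the local integrals of motion of \cite{blz}, and gave examples of Jordan cells in the continuum; see also \cite{mrr}. The lattice Jordan cells are studied in \cite{gst,pv}. In this realization $\beta$ is fixed, so its influence cannot be read off. Jordan blocks of the integrals of motion have also been studied recently on Verma modules \cite{zhou}, where $L_0$ is diagonal. The lattice determinations of $\beta$ in \cite{djs,vjs} use a scalar product, together with a special geometry or lattice Virasoro generators.

Here we answer the question of \cite{irh} in two parts. On a perturbed rank 2 cell, the Hamiltonian has the form $E+J\cN$, where $\cN$ is the nilpotent part of $L_0$. We call $J$ the Jordan coupling. The energy $E$ never depends on the indecomposable structure, at any order; this is statement (A) below, which also covers degenerate levels and higher ranks. The coupling $J$ does depend on it. Statement (B) gives $J$ to all orders as an affine function of $\beta$, and (C) shows that the slope is non-zero at first order. In a commuting family of transfer matrices, the ratio of the couplings at two anisotropies is independent of any normalization, and so gives access to $\beta$. To our knowledge this dependence has not been noticed before. We first compute the ratio exactly for dense polymers.

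\section{Critical dense polymers}

The model is built on the Temperley--Lieb algebra with zero loop weight, generated by $e_1,\ldots,e_{N-1}$. For $0<u<\pi/2$, put $X_j=\cos u+e_j\sin u$ and $\zeta=\sin2u$. The double-row transfer matrix is given by \cite{pr,nigro}
\be
\zeta\,{\bf D}(u)={\rm tr}_0\big[X_0X_1\cdots X_{N-1}\,X_{N-1}\cdots X_1X_0\big].
\label{Ddef}
\ee
The generator $e_0$ involves an auxiliary strand, which ${\rm tr}_0$ closes. The enlarged algebra is spanned by elements $a$ and $ae_0b$, with $a,b$ not containing $e_0$, and one has ${\rm tr}_0\,a=0$, ${\rm tr}_0\,ae_0b=ab$. The eigenvalues of ${\bf D}(u)$ are known \cite{pr}. We need the operator itself.

We use the XX representation, which is faithful \cite{gw}. For a matrix $M$, let $\Gamma(M)$ be its action on the exterior algebra, and define ${\rm d}\Gamma$ by $\Gamma({\rm e}^{xM})={\rm e}^{x\,{\rm d}\Gamma(M)}$. Then
\be
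e_j={\rm d}\Gamma(w_jw_j^{T}),\qquad w_j={\rm e}^{i\pi/4}|j\ra+{\rm e}^{-i\pi/4}|j+1\ra .
\ee
Set $\tau=\tan u$ and $\eta=1+i\tau$. As $w_jw_j^T$ has rank one, $X_j=\cos u\,\Gamma(G_j)$, where $G_j$ acts on the sites $j,j+1$ by $\big(\begin{smallmatrix}\eta&\tau\\ \tau&\bar\eta\end{smallmatrix}\big)$.

The one-particle matrix ${\sf T}=\sum_{j=1}^{N-1}w_jw_j^T$ is tridiagonal, with off-diagonal entries $1$ and diagonal $(i,0,\ldots,0,-i)$. Since $w_j^Tw_k=\delta_{|j-k|,1}$, its eigenvalues are $0$ and $2\cos(\pi l/N)$, $1\le l<N$. The non-zero ones can be written as $\pm2\sin(\pi k/N)$, with $0<k<N/2$ and $k\in N/2+{\mathbb Z}$. For $N$ even the eigenvalue $0$ is double. It forms a Jordan cell, because an eigenvector of ${\sf T}$ is determined by its first component.

In this representation ${\rm tr}_0Y=i(Y^{(0)}-Y^{(1)})$, where $Y^{(0)}$ and $Y^{(1)}$ are the diagonal blocks with the site $0$ empty and occupied. This is checked directly on $a$ and $ae_0b$. We apply it to $Y=\Gamma(M)$, with
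\be
M=G_0\cdots G_{N-1}G_{N-1}\cdots G_0=\begin{pmatrix}m&{\sf r}\\ {\sf c}&M'\end{pmatrix},
\ee
where the first row and column refer to the site $0$. The entries of $\Gamma(M)$ are minors of $M$, so that $Y^{(0)}=\Gamma(M')$ and $Y^{(1)}=m\,\Gamma(M'-{\sf cr}/m)$. Because $\Gamma(M'+x\,{\sf cr})$ is affine in $x$, we get
\be
{\rm tr}_0\,\Gamma(M)=i(1-m)\,\Gamma(\tilde M),\qquad \tilde M=M'+\frac{{\sf cr}}{1-m}.
\label{schur}
\ee

The relation $y=\tilde Mx$ means that $M(a_0,x)=(a_0,y)$ for some $a_0$. Follow this vector through the factors of $M$, writing for $1\le j\le N$
\be
G_{j-1}(a_{j-1},x_j)=(z_{j-1},a_j),\qquad G_{j-1}(z_{j-1},b_j)=(b_{j-1},y_j),
\label{sweep}
\ee
with $b_N=a_N$ and $b_0=a_0$. In terms of $\alpha_j=a_j/\bar\eta$ and $\gamma_j=b_j/\eta$, these equations become
\be
x_j=\alpha_j-\tau\alpha_{j-1},\quad y_j=\gamma_j+\tau\gamma_{j-1},\quad
z_{j-1}=\alpha_{j-1}+\tau\alpha_j=\gamma_{j-1}-\tau\gamma_j .
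\ee
Let $\sigma_j=\gamma_j+\alpha_j$ and $\delta_j=\gamma_j-\alpha_j$. Then $\delta_{j-1}=\tau\sigma_j$, and
\be
y_j+x_j=(1+\tau^2)\sigma_j,\qquad y_j-x_j=\delta_j+\tau\sigma_{j-1}.
\ee
The conditions at the two ends read $\delta_N=-i\tau\sigma_N$ and $\delta_0=-i\tau\sigma_0$; the latter gives $\sigma_0=i\sigma_1$. Hence $y-x=\tau\,{\sf T}\sigma=\frac\zeta2{\sf T}(y+x)$, which determines $\tilde M$.

To find $m$, use (\ref{sweep}) with $x=0$ and $a_0=1$, leaving $b_0$ free. One gets $a_j=\tau^j$ and $m=b_0=\eta^2\Sigma+\tau^{2N}$, where $\Sigma=\sum_{j=0}^{N-1}\tau^{2j}$. Thus $i(1-m)=2\tau\Sigma$, and the scalar prefactor of ${\bf D}(u)$ is
\be
\Sigma\cos^{2N-2}u=\prod_{l=1}^{N-1}\Big(1-\zeta\cos\frac{\pi l}N\Big).
\ee
We arrive at
\be
{\bf D}(u)=\det\big(1-\tfrac\zeta2{\sf T}\big)\;\Gamma\Big(\frac{1+\zeta{\sf T}/2}{1-\zeta{\sf T}/2}\Big).
\label{cayley}
\ee

All eigenvalues are positive, and we set ${\bf E}(u)=-\frac12\log{\bf D}(u)$. Let $n_k\in\{0,1,2\}$ count the holes in the mode $+2\sin(\pi k/N)$ plus the particles in the mode $-2\sin(\pi k/N)$. Since ${\sf T}^2$ vanishes on the zero modes, (\ref{cayley}) yields
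\be
{\bf E}(u)=E_0+\sum_{0<k<N/2}n_k\,{\rm artanh}\Big(\zeta\sin\frac{\pi k}N\Big)+\zeta Z .
\label{Elat}
\ee
Here $E_0=-\sum_k\log(1+\zeta\sin\frac{\pi k}N)$, and $Z$ is the nilpotent part of $-\frac12\sum_je_j$, which vanishes for $N$ odd. The Jordan decomposition takes place inside the algebra, so faithfulness gives the following conclusion. \emph{At every width and in every representation of the algebra,}
\be
{\bf E}(u)^{\rm nil}=\zeta\,Z,\qquad\text{\emph{with $Z$ independent of $u$.}}
\label{linear}
\ee

We now take $N$ even and rewrite (\ref{Elat}) in conformal terms. Symplectic fermions \cite{kausch} satisfy $\{\chi_k^+,\chi_l^-\}=k\delta_{k+l,0}$, and give $c=-2$ through $L_m=\sum_k:\!\chi^-_{m-k}\chi^+_k\!:$. Their space ${\cal F}$ is freely generated by the $\chi^\pm_{k}$, $k\le0$, from a state $|\tilde0\ra$ killed by the positive modes. If $n_k$ now counts the fermions in the mode $k$, define
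\be
Q_{2p-1}=\sum_{k\in{\mathbb Z}}k^{2p-2}:\!\chi^-_{-k}\chi^+_k\!:\;=\sum_{k>0}k^{2p-1}n_k+\delta_{p,1}\,\chi_0^-\chi_0^+ .
\label{Q}
\ee
Up to constants, this is the zero mode on the strip of $\partial^{p-1}\chi^-\partial^{p-1}\chi^+$. That field is an $SL(2)$ singlet, and the singlets form the tower of the identity \cite{kausch,cl}.

Both $Z$ and $\frac\pi N\chi_0^-\chi_0^+$ are nilpotent of rank one on a four-dimensional space of zero modes. We can therefore identify the XX space, independently of $u$, with the part of ${\cal F}$ built on the modes $k<N/2$, in such a way that
\be
{\bf E}(u)=E_0+\sum_{p\ge1}\frac{\lambda_{2p-1}(\zeta)}{(2p-1)!}\Big(\frac\pi N\Big)^{2p-1}Q_{2p-1}.
\label{allorders}
\ee
The coefficients $\lambda_1=\zeta$, $\lambda_3=2\zeta^3-\zeta,\ldots$ are the derivatives at $x=0$ of ${\rm artanh}(\zeta\sin x)$. This function is analytic for $|x|<\pi/2$, so the series converges. For the eigenvalues, (\ref{allorders}) is the expansion of \cite{nigro}. It holds here for the full operator, Jordan cells included.

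The first two charges are
\be
Q_1=L_0,\qquad Q_3=L_0^2+2K,\qquad\text{with } K=\sum_{m\ge1}L_{-m}L_m .
\label{Q3}
\ee
To check the second, note that the quartic part of $L_0^2+2K$ is the sum of $:\!\chi^-_a\chi^+_b\chi^-_c\chi^+_d\!:$ over $a+b+c+d=0$, which vanishes by antisymmetry. The rest is at most bilinear. It kills $|\tilde0\ra$, so it has no constant or zero-mode term. On $\chi^\pm_{-k}\chi_0^-\chi_0^+|\tilde0\ra$ it gives $k^2+2\sum_{m=1}^{k-1}k(k-m)=k^3$, as required.

\section{Conformal perturbation theory}

The central charge is now arbitrary. We consider Virasoro modules ${\cal M}=\oplus_\Delta{\cal M}_\Delta$ whose generalized $L_0$ eigenspaces are finite-dimensional, with ${\cal M}_{\Delta-k}=0$ for large integers $k$. The operator $\cN$, equal to $L_0-\Delta$ on ${\cal M}_\Delta$, commutes with all $L_m$.

Let $\cU_d$ consist of the series of monomials $X_-L_0^jX_+$ which raise the weight by $d$. Here $X_-$ and $X_+$ are products of negative and positive modes, and only finitely many terms are allowed for each level of $X_+$. The algebra $\cU=\oplus_d\,\cU_d$ acts on every ${\cal M}$, preserves submodules, and contains all modes of all fields in the tower of the identity. After rescaling and dropping a constant, the perturbed Hamiltonian is a formal series
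\be
H=L_0+\sum_{j\ge1}g^jV_j,\qquad V_j\in\cU,
\label{H}
\ee
where $g$ is proportional to a power of $1/N$.

A chiral field and its mirror image, integrated across the strip, give an element of $\cU_0$. For $L_{-2}^2$ this element is \cite{reinicke,blz}
\be
I_3=2K+q(L_0),\qquad q(x)=x^2-\frac{c+2}{12}\,x+\frac{c(5c+22)}{2880}.
\label{I3}
\ee
Fields like $T\bar T$, or $T$ on the boundary, have components of infinitely many degrees and need a cutoff on the modes. What follows holds for each cutoff and each choice of counterterms in $\cU$.

Jordan cells complicate the usual resolvents, but the relation $[L_0,X]=dX$ for $X\in\cU_d$ is unaffected by them. We can thus perform the Schrieffer--Wolff transformation \cite{sw} inside $\cU$, before choosing a module. Suppose that $V_1,\ldots,V_{j-1}\in\cU_0$, and let $V_{j,d}$ be the components of $V_j$. Conjugation by $\exp(g^j\sum_{d\ne0}V_{j,d}/d)$ removes those with $d\neq0$ and leaves the lower orders unchanged. By induction, $H$ is conjugate to
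\be
\cH=L_0+gW,\qquad W=W_1+gW_2+\ldots,\qquad W_j\in\cU_0,
\label{normal}
\ee
with the same $W_j$ for all modules. The energies issued from the level $\Delta$ are the eigenvalues of $\cH$ on ${\cal M}_\Delta$. They are formal Puiseux series in $g$.

An eigenvector of $L_0$ in the lowest non-zero space ${\cal M}_{\Delta-k}$ generates a highest weight submodule, which has an irreducible quotient. Induction on $\sum_{k\ge0}\dim{\cal M}_{\Delta-k}$ then gives a finite filtration of ${\cal M}$ by submodules, in which each quotient is an irreducible module ${\cal I}_h$ or has no state of weight $\Delta-k$, $k\ge0$. The multiplicities $m_h$ of the ${\cal I}_h$ with $h\in\Delta-{\mathbb Z}_{\ge0}$ are fixed recursively by the character of ${\cal M}$. As $\cH$ preserves the filtration,
\be
\det\nolimits_{{\cal M}_\Delta}(x-\cH)=\prod_h\Big[\det\nolimits_{({\cal I}_h)_\Delta}(x-\cH)\Big]^{m_h}.
\ee
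We have proved the following.

\medskip\noindent{\bf (A)} \emph{For every perturbation (\ref{H}) and to all orders, the energies and their multiplicities depend only on the character of ${\cal M}$. They are those of the direct sum of its irreducible composition factors.}
\medskip

The survival of a non-degenerate cell, assumed in \cite{irh}, also follows. Suppose that a generalized eigenspace of $W_1$ in ${\cal M}_\Delta$ is a single Jordan cell of $\cN$, of any rank. The corresponding spectral projector $\Pi(g)$ of $W$ is a power series commuting with $\cN$. It maps the range of $\Pi(0)$ isomorphically onto its own range, which is thus again a single cell of $\cN$. There $W$ commutes with $\cN$, and is hence a polynomial in $\cN$ with power series coefficients. So
\be
\cH=E+J\,\cN+{\cal O}(\cN^2),\qquad J=1+{\cal O}(g),
\label{J}
\ee
and the cell keeps its rank to all orders. The conjugations leading to (\ref{normal}) commute with $\cN$, so that $J$ is a property of $H$ itself.

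\section{Jordan couplings}

A staggered module $\cS$ \cite{kr} has a submodule $\cS^L$ generated by a highest weight vector $\xi$, of weight $h$. The quotient is a highest weight module, generated by the class of a vector $\psi\in\cS_{h+n}$. We take $n\ge1$, since there is no parameter for $n=0$. One has
\be
\cN\psi=\phi=A\xi\neq0,\qquad A^\dagger\psi=\beta\,\xi,
\ee
where $L_m^\dagger=L_{-m}$, and $A=L_{-1}^n+\ldots$ creates a singular vector in the Verma module $V_h$. We assume throughout that \emph{$\cS^L$ has no singular vector at the levels $1,\ldots,n-1$}.

Let $U$ be the level $n$ of $\cS^L$. The maximal submodule of $V_h$ is generated by singular vectors, at most one per level \cite{ff}. Up to level $n$, $\cS^L$ is therefore the quotient of $V_h$ by the submodule generated by the null vectors of level less than $n$. Its invariant bilinear form $(\cdot,\cdot)$ is non-degenerate below level $n$, and has radical ${\mathbb C}\phi$ on $U$.

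We compare $\cS$ with derivatives of Verma modules with respect to the highest weight, an idea used in \cite{zam,vjs,nr}. Identify the modules $V_x$ through their monomial bases, keep $A$ fixed, and define
\be
\omega_m=\partial_x\,L_mA|x\ra\big|_{x=h}\quad(m\ge1),\qquad R=\partial_x\la x|A^\dagger A|x\ra\big|_{x=h}.
\ee
We also write $\omega_m$ for the image in $\cS^L$.

For $X$ a polynomial of level $n$ in the negative modes, define $\nu(X)$ by $X^\dagger\psi=\nu(X)\xi$, and let $\nu_0(X)=\partial_x\la x|X^\dagger A|x\ra|_{x=h}$. If $X=L_{-m}X'$, then
\be
\nu(X)=(X'\xi,L_m\psi),\qquad \nu_0(X)=(X'\xi,\omega_m).
\label{nu}
\ee
Both vanish when $X'|h\ra$ is null, so they are linear forms on $U$. Their values on $\phi$ are $\beta$ and $R$. If $R\ne0$, the form $\nu-(\beta/R)\nu_0$ vanishes on the radical, and equals $(\cdot,v)$ for some $v\in U$. Replacing $\psi$ by $\psi-v$ changes neither $\phi$ nor $\beta$. By (\ref{nu}) and the non-degeneracy at lower levels, we then have
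\be
L_m\psi=\frac\beta R\,\omega_m,\qquad m\ge1 .
\label{gauge}
\ee
If instead $R=0$, the same argument applied to $\nu_0$ gives $\omega_m=L_mv$ for some $v\in U$.

Assume $R\ne0$. Let $Y$ be a homogeneous polynomial in the negative modes, such that $Y|h+n\ra$ is an eigenvector of $\cH$ in $V_{h+n}$, with eigenvalue $E$. Then $YA|h\ra$ is an eigenvector in $V_h$, and we suppose that $E$ is simple at that level of $V_h$. It continues to an eigenvalue in $V_x$, both near $x=h$ and near $x=h+n$. Call $\dot E_L$ and $\dot E_R$ the respective derivatives in $x$.

Reordering the modes, we write
\be
\cH Y=\sum_iY_i\,y_i(L_0)+\sum_{m\ge1}B_mL_m,
\label{pbw}
\ee
where the $Y_i$ are monomials in the negative modes, and $\sum_iY_i\,y_i(h+n)=EY$. Put $\dot Y=\sum_iY_i\,y_i'(h+n)$. Acting on $\psi$ and using (\ref{gauge}), we find
\be
(\cH-E)Y\psi=\dot Y\phi+\frac\beta R\sum_mB_m\omega_m .
\label{onpsi}
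\ee
For a simple eigenvalue with eigenvector $v$, one has $(\partial_x\cH)v\equiv(\partial_xE)v$ modulo the image of $\cH-E$. Apply (\ref{pbw}) to $|x\ra$ near $x=h+n$, and to $A|x\ra$ near $x=h$. Differentiating, and recalling that $L_mA|h\ra=0$, we get
\be
\dot Y|h+n\ra\equiv\dot E_R\,Y|h+n\ra,\qquad
\dot YA|h\ra+\sum_mB_m\omega_m\equiv\dot E_L\,YA|h\ra .
\ee
We map these relations to $\cS^L$, by $|h+n\ra\mapsto\phi$ and $|h\ra\mapsto\xi$, and insert them in (\ref{onpsi}). The remainder has the form $(\cH-E)v$ with $v\in\cS^L$, and is absorbed by setting $\Psi=Y\psi-v$. This proves the second result.

\medskip\noindent{\bf (B)} \emph{If $R\neq0$ and $E$ is simple in the above sense, then $\cN\Psi=Y\phi$ and $(\cH-E)\Psi=J\,\cN\Psi$, where, to all orders,}
\be
J=\dot E_R+\frac\beta R\,\big(\dot E_L-\dot E_R\big).
\label{B}
\ee

Thus $J$ is affine in $\beta$, with coefficients computed in Verma modules. At $g=0$ both derivatives equal $1$, and $\beta$ drops out. It remains to see that the slope does not vanish identically. We show this for the lowest pair and the perturbation $I_3$, with no assumption of simplicity.

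Let $t>0$, and take
\be
c=13-6\Big(t+\frac1t\Big),\qquad h=h_{r,s}=\frac{(r-st)^2-(1-t)^2}{4t},\qquad n=rs,
\ee
subject to
\be
k\ne lt\qquad\text{for all integers }1\le k\le r,\ 1\le l\le s .
\label{cond}
\ee
In particular $c<1$. For $t=p/p'$ in lowest terms, (\ref{cond}) means $r<p$ or $s<p'$. It holds for all the staggered modules associated with the open Temperley--Lieb chains \cite{rs,vjs} that carry a parameter. Indeed these have weights $h_{1,kp'\mp j}$ with $0<j<p'$, that is, $(r,s)=(kp-1,j)$.

Consider the bosonic Fock module generated from $|P\ra$, with $[a_k,a_l]=k\delta_{k+l,0}$, $a_0=P$ and
\be
L_m=\tfrac12\sum_k:\!a_{m-k}a_k\!:-\,\rho\,m\,a_m-\tfrac12\rho^2\delta_{m,0},\qquad \rho=\frac{1-t}{\sqrt{2t}} .
\ee
The weight of $|P\ra$ is $x=(P^2-\rho^2)/2$, and equals $h$ at $P_{r,s}=(r-st)/\sqrt{2t}$. We use two known facts.

(i) With power sums $p_m=\sqrt{2t}\,a_{-m}$, the vector $A|P_{r,s}\ra$ is the integral Jack function of the partition $(s^r)$, multiplied by $\prod_{k=1}^r\prod_{l=1}^s(k/t-l)$ \cite{jack}; see \cite{yan} for these conventions. By (\ref{cond}), it is non-zero.

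(ii) The Virasoro submodule generated by $|P\ra$ has at most two composition factors \cite{ff}.

At $P=P_{r,s}$, this submodule therefore has its first singular vector at level $n$, and coincides with $\cS^L$ up to that level. We may thus view $U$ and $\phi$ inside the Fock module.

The Fock module has a positive definite scalar product $\la\cdot,\cdot\ra$, with $a_m^*=a_{-m}$. It is not Virasoro invariant; for real $P$ one has instead
\be
L_{-m}=L_m^*+2\rho\,m\,a_{-m}.
\label{adj}
\ee
Hence $K=\sum_{m\ge1}L_m^*L_m+2\rho\sum_{m\ge1}m\,a_{-m}L_m$. The last sum equals
\be
\sum_{m\ge1}m(P-\rho m)\,a_{-m}a_m+\tfrac12\sum_{k,l\ge1}(k+l)\big(a_{-k}a_{-l}a_{k+l}+a_{-k-l}a_ka_l\big),
\ee
so that $K$ is self-adjoint. It follows that $U=\ker K|_U\oplus KU$, with orthogonal summands, and $\phi$ lies in the first.

Let $w=\sum_mL_{-m}\omega_m\in U$. The vector $KA|x\ra$ vanishes at $x=h$, with derivative $w$. We map it to the Fock module and differentiate in $P$ at $P_{r,s}$, using $\partial_Px=P$:
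\be
(\partial_PK)\phi+K\,\partial_P\big(A|P\ra\big)=P_{r,s}\,w .
\ee
The second term is orthogonal to $\phi$. Since $\partial_PL_m=a_m$ for $m\ne0$, and $\phi$ is singular, the first term is $\sum_{m\ge1}L_{-m}a_m\phi$. Taking the scalar product with $\phi$ and using (\ref{adj}), we obtain
\be
\frac{\la\phi,w\ra}{\|\phi\|^2}=\frac{2(1-t)}{r-st}\,\Theta_{r,s},\qquad
\Theta_{r,s}=\sum_{m\ge1}m\,\frac{\|a_m\phi\|^2}{\|\phi\|^2}.
\label{theta}
\ee
Because $\sum_{m\ge1}\|a_m\phi\|^2=n\|\phi\|^2$, we have $n\le\Theta_{r,s}\le n^2$. So $\la\phi,w\ra\ne0$. This also shows that $R\neq0$, for otherwise $\omega_m=L_mv$, and $w=Kv$ would be orthogonal to $\phi$.

Now decompose $w=w_0+Kv$ with $Kw_0=0$, and set $\Psi=\psi-(\beta/R)v$ and $\Delta=h+n$. From (\ref{I3}) and (\ref{gauge}),
\be
\big(I_3-q(\Delta)\big)\Psi=q'(\Delta)\,\phi+\frac{2\beta}R\,w_0 .
\label{Xi}
\ee
The operator $I_3$ is diagonalizable on $U$, and its generalized eigenspace for $q(\Delta)$ in $\cS_\Delta$ is $\ker K|_U\oplus{\mathbb C}\Psi$. It is thus diagonalizable on $\cS_\Delta$ exactly when (\ref{Xi}) vanishes. Projecting on $\phi$ gives the third result.

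\medskip\noindent{\bf (C)} \emph{Under condition (\ref{cond}), the component of (\ref{Xi}) along $\phi$ is}
\be
\kappa=2\Delta-\frac{c+2}{12}+\frac{4(1-t)}{r-st}\,\frac{\Theta_{r,s}}{R}\;\beta ,
\label{kappa}
\ee
\emph{and the coefficient of $\beta$ is finite and non-zero. Hence $I_3$ has a Jordan cell on $\cS_\Delta$ for every $\beta$, except possibly the single value at which $\kappa=0$. If $\ker K|_U={\mathbb C}\phi$, any perturbation with $W_1=I_3$ has $J=1+g\kappa+{\cal O}(g^2)$, so that the first correction to $J$ determines $\beta$.}
\medskip

For $s=1$ the result is fully explicit. The Jack function is then an elementary symmetric function, so $\phi$ is proportional to $\phi_r$, where
\be
\sum_{r\ge0}\phi_rz^r=\exp\Big(-\sqrt{2t}\sum_{m\ge1}\frac{a_{-m}z^m}m\Big)|P\ra .
\ee
One has $\sum_r\|\phi_r\|^2z^r=(1-z)^{-2t}$ and $a_m\phi_r=-\sqrt{2t}\,\phi_{r-m}$. The numerators in (\ref{theta}) are therefore generated by $2tz(1-z)^{-2t-2}$. This gives the first of the formulas
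\be
\Theta_{r,1}=\frac{r(r+2t)}{1+2t},\qquad R=2\,r!\,(r-1)!\prod_{k=1}^{r-1}\Big(\frac{k^2}{t^2}-1\Big).
\label{row}
\ee
The second is known \cite{zam,yan}. The case $r=1$ follows from the symmetry $(r,s,t)\to(s,r,1/t)$.

As an example, take the partner of the stress tensor at $c=0$, for which $t=2/3$ and $(r,s)=(1,2)$. Here $\Theta_{1,2}=5/2$, $R=-20/9$ and $\beta=4b/9$, where $b$ refers to the usual normalization $\phi=L_{-2}\xi$. We find
\be
\kappa=\frac{23}6+2b,
\ee
as one can also see directly from $K\psi=L_{-2}L_2\psi=b\,\phi$. The values $b=-5/8$ for percolation and $b=5/6$ for dilute polymers \cite{djs} give $\kappa=31/12$ and $\kappa=11/2$. For a given perturbation, the two cells have the same energy to all orders by (A), while their couplings differ at first order.

We finally return to dense polymers, where $t=1/2$. The module ${\cal R}_{r+1}$ of \cite{irh} has labels $(r,1)$ and $\Delta=r(r+1)/2$. Let us leave its parameter free. Equations (\ref{kappa}) and (\ref{row}) give
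\be
\kappa=r(r+1)\Big(1-\frac\beta{\beta_{r+1}}\Big),\qquad
\beta_{r+1}=-\,r!\,(r-1)!\,\big[(2r-1)!!\big]^2 .
\label{beta}
\ee
Up to a constant, the Hamiltonian which reproduces the lattice energies through order $N^{-3}$ is \cite{irh}
\be
\frac\pi N\Big[\zeta L_0+\frac{\pi^2}{6N^2}\,(2\zeta^3-\zeta)\,I_3\Big].
\label{eff}
\ee
By (A), it does so for any $\beta$. On a non-degenerate cell, however, its nilpotent parts at two anisotropies are in the ratio
\be
\frac\zeta{\zeta'}\Big[1+\frac{\pi^2}{3N^2}\,(\zeta^2-\zeta'^2)\,\kappa+{\cal O}(N^{-4})\Big],
\label{ratio}
\ee
whereas the lattice ratio is exactly $\zeta/\zeta'$, by (\ref{linear}). With or without degeneracy, the nilpotent part of (\ref{eff}) is linear in $\zeta$ only if $I_3$ is diagonalizable, which by (C) requires $\kappa=0$. So if lattice and conformal states are identified independently of $u$, the Hamiltonian (\ref{eff}) can reproduce the lattice Jordan cells only for
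\be
\beta=\beta_{r+1}=-1,\ -18,\ -2700,\ \ldots\qquad(r=1,2,3,\ldots).
\ee
Such an identification exists, by (\ref{allorders}), and ${\cal F}$ contains all the ${\cal R}_{r+1}$ \cite{rs,gst}. These values agree with those known from fusion, limits of operator products and free fermions \cite{gk,vjs,ihh}. Here they follow from finite-size corrections alone.

For interacting loop models, (\ref{kappa}) is equally valid in the continuum. Using it there to measure $\beta$ requires the usual description of the commuting transfer matrices by an effective Hamiltonian. We have established that description only for dense polymers, and (A)--(C) do not cover irrelevant fields outside the tower of the identity.

\end{document}
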